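# Exact edge and multifractal eigenstates of the non-Hermitian Aubry-André model with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the non-Hermitian Aubry-André (AA) ring with hopping $1/r^a$ and potential $\lambda e^{2\pi \mathrm i\beta j}$ for $0<a<1$. In this regime the dispersion is unbounded, and the evidence for a delocalized-to-multifractal (DM) edge has been numerical. We derive the edge, prove that it is unique, and obtain the exact fraction of delocalized states. For almost every $\beta$, and for every metallic mean, we prove that the states on one side have fractal dimensions $D_f=1$, while those on the other side satisfy $0<D_\infty<D_f<1$ for all $1<f<\infty$. These dimensions depend neither on the energy nor on $\lambda$. They are the dimensions of one explicit vector, the Fourier transform of a power of Sudler's sine product. For the metallic means we express $D_\infty$ through a transfer operator and show that $D_f\simeq\frac{f}{f-1}\sigma^2(1-a)^2$ for $f\ge2$ as $a\to1$, with $\sigma^2$ in closed form. The dimensions therefore distinguish the golden, silver and bronze means, although the edge does not.

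## I. Introduction

A one-dimensional quasicrystal can have extended, localized or multifractal eigenstates. In the nearest-neighbor AA model, critical states appear at the self-dual point [1]. With hopping $1/r^a$ and $a<1$, numerical studies find multifractal states over a range of parameters, coexisting with extended ones [2,3]. The multifractal spectrum has also been studied perturbatively for weak hopping [4].

The complex potential $\lambda e^{2\pi\mathrm i\beta j}$ is more tractable, because it shifts momentum in one direction only [5,6]. Xu, Xia and Chen [7] combined it with power-law hopping. They found numerically a DM edge for $a<1$ and a mobility edge for $a>1$, both insensitive to $\beta$. Using Sarnak's method [5], they derived the edge at the single exponent $a=2$.

Wang, You and Zhou [8] later determined the spectrum for general continuous dispersions, which covers $a>1$. For $a<1$ the dispersion diverges. Moreover, neither the spectrum nor the argument against localization in Ref. [7] distinguishes multifractal states from extended ones. Related power-law models have been studied numerically [9], and an exact critical profile shared by all eigenstates has been found in a quasiperiodic Hatano-Nelson chain [10]. We know of no proof of multifractality, and no formula for a fractal dimension, in the model of Ref. [7].

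In this paper we treat the whole range $0<a<1$. We locate the edge, determine the states on both sides of it, and obtain their dimensions. The main observation is that the divergence of the dispersion fixes every complex-energy eigenstate, up to a convolution that cannot change its dimensions. What remains is a sine product, for which we use and adapt methods from number theory [11–16].

Section II defines the model. Section III derives the edge and proves multifractality, Sec. IV treats the metallic means, and Sec. V concludes. The longer estimates are proved in the appendices.

## II. Model and Hamiltonian

Let $\beta=[0;\kappa_1,\kappa_2,\dots]$ have convergents $p_m/q_m$, with $q_0=1$. As in Ref. [7], we use a ring of $L=q_K$ sites and the approximant $\omega=p/L$, where $p=p_K$. Writing $e(x)=e^{2\pi\mathrm ix}$,

$$
\hat H=-\sum_{j\ne j'}\frac{|j\rangle\langle j'|}{d(j,j')^{a}}+\lambda\sum_j e(\omega j)\,|j\rangle\langle j|, \tag{1}
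$$

where $d$ is the distance on the ring, $\lambda>0$ and $0<a<1$. We set $s=1-a$.

The fractal dimensions of a normalized vector at size $L$ are

$$
D_f(\psi)=\frac{\ln\sum_j|\psi_j|^{2f}}{(1-f)\ln L},\qquad D_\infty(\psi)=-\frac{\ln\max_j|\psi_j|^2}{\ln L}. \tag{2}
$$

They lie in $[0,1]$ and do not increase with $f$. Grouping sites into boxes of fixed size, as in Ref. [7], changes them by $O(1/\ln L)$. Below, $\|x\|$ is the distance from $x$ to the integers, and $c,C$ are positive constants independent of $L$.

Let $W_m=\sum_{i=1}^m2^{-(m-i)/2}\kappa_i$. We call $\beta$ *admissible* if:

- $\ln\kappa_m=o(m)$ and $\ln q_m=O(m)$;
- there is a $B$ such that, for every $R$, the indices $m$ with $W_m,\dots,W_{m+R}\le B$ have positive lower density.

Every $\beta$ with bounded partial quotients is admissible, including the metallic means $\kappa_m\equiv\kappa$. So is almost every $\beta$ (Appendix A).

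With $\psi_j=L^{-1/2}\sum_k u(k)e(jk/L)$, the eigenvalue equation becomes

$$
[E-\varepsilon_L(k)]\,u(k)=\lambda\,u(k-p),\qquad \varepsilon_L(k)=-\sum_{n=1}^{L-1}\frac{\cos(2\pi nk/L)}{d(n,0)^a}. \tag{3}
$$

The characteristic polynomial is $\chi_L(E)-\lambda^L$, where $\chi_L(E)=\prod_k[E-\varepsilon_L(k)]$.

The dispersion of the infinite chain is $\varepsilon(\theta)=-2\sum_{n\ge1}n^{-a}\cos2\pi n\theta$. Inserting $n^{-a}=\Gamma(a)^{-1}\int_0^\infty t^{a-1}e^{-nt}dt$ gives

$$
\varepsilon(\theta)=-\Phi(\cos2\pi\theta),\qquad \Phi(x)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}\Big(\frac{\sinh t}{\cosh t-x}-1\Big)dt. \tag{4}
$$

Thus $\Phi'>0$ and $\Phi''>0$ on $[-1,1)$. The standard expansion of the polylogarithm gives, for $0<|\theta|<1$,

$$
\varepsilon(\theta)=-c_a|\theta|^{-s}+(\text{analytic}),\qquad c_a=2(2\pi)^{-s}\,\Gamma(s)\cos(\pi s/2)>0. \tag{5}
$$

Hence $\varepsilon$ increases on $(0,\tfrac12]$, and its range is the band $U=(-\infty,E_+]$ with $E_+=\varepsilon(\tfrac12)$.

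To isolate the divergence, let $\ell(\theta)=\ln|2\sin\pi\theta|$. On the ring we put $\ell(0)=-\ln L$, so that $\sum_k\ell(k/L)=0$. For $E\notin U$ define $\rho(\theta)=\operatorname{Log}[E-\varepsilon(\theta)]+s\ell(\theta)$, using the principal logarithm and extending by continuity to $\theta=0$. Appendix A shows that, for large $L$ and uniformly on compact subsets of $\mathbb C\setminus U$,

$$
\operatorname{Log}[E-\varepsilon_L(k)]=-s\,\ell(k/L)+\rho(k/L)+\eta_k,\qquad \sum_k|\eta_k|\le C,\qquad |\hat\rho(n)|\le \frac{C}{|n|^{1+s}}. \tag{6}
$$

## III. Delocalized-to-multifractal transition

### A. The edge

Following Refs. [5,7], define

$$
G(E)=\int_0^1\ln|E-\varepsilon(\theta)|\,d\theta,\qquad \lambda_c=e^{G(E_+)}. \tag{7}
$$

For $|y|\le1$ one has $\int_0^1\ln|\cos2\pi\theta-y|\,d\theta=-\ln2$. On the band this gives

$$
G(-\Phi(y))=-\ln2+\int_0^1\ln\frac{\Phi(\cos2\pi\theta)-\Phi(y)}{\cos2\pi\theta-y}\,d\theta. \tag{8}
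$$

Since $\Phi$ is strictly convex, the integrand increases strictly with $y$. It is at least $\ln\Phi'(-1)$ and tends to $+\infty$ as $y\to1$. By monotone convergence, $G$ is continuous on $U$ and decreases strictly from $+\infty$ to $\ln\lambda_c$. The equations

$$
G(E_c)=\ln\max(\lambda,\lambda_c),\qquad E_c=\varepsilon(\theta_c),\quad 0<\theta_c\le\tfrac12, \tag{9}
$$

therefore have exactly one solution. We call $\mathcal C=\{E\notin U:G(E)=\ln\lambda\}$ the complex branch.

**Theorem 1.** *Let $0<a<1$, let $\beta$ be irrational, and let $L=q_K\to\infty$.*

*(i) Every limit point of eigenvalues lies in $(-\infty,E_c]\cup\mathcal C$. The eigenvalue distribution converges weakly to a probability measure with mass $2\theta_c$ on $(-\infty,E_c)$ and mass $1-2\theta_c$ on $\mathcal C$. The complex branch is nonempty exactly when $\lambda>\lambda_c$.*

*(ii) If $\beta$ is admissible, then along any sequence of eigenvalues converging to a real $E<E_c$, the eigenstates satisfy $\max_j|\psi_j|^2=L^{-1+o(1)}$. Hence $D_f\to1$ for all $f>0$.*

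The proof is in Appendix B. Neither $E_c$ nor the delocalized fraction $2\theta_c$ depends on $\beta$, as observed in Ref. [7]. The fraction is positive for every $\lambda$.

### B. Reduction to a single vector

For $0\le N<L$, define the Sudler product and its moments by

$$
P_N=\prod_{n=1}^N|2\sin\pi n\omega|,\qquad Z(t)=\sum_{N=0}^{L-1}P_N^{\,t},
$$

and introduce the normalized vector

$$
\Psi_j=\frac1{\sqrt{L\,Z(2s)}}\sum_{N=0}^{L-1}P_N^{\,s}\,e(N\omega j). \tag{10}
$$

It contains neither $E$ nor $\lambda$.

**Theorem 2.** *Let $0<a<1$, let $\beta$ be admissible, and fix a compact set $Q\subset\mathbb C\setminus U$. For all large $L$ the following hold.*

*(i) Every eigenstate $\psi$ with eigenvalue in $Q$ satisfies*

$$
D_f(\psi)=D_f(\Psi)+O\Big(\frac{\ln\ln L}{\ln L}\Big),\qquad \tfrac12\le f\le\infty,\ f\neq1. \tag{11}
$$

*(ii) One has exactly*

$$
D_\infty(\Psi)=\frac1{\ln L}\,\ln\frac{L\,Z(2s)}{Z(s)^2}. \tag{12}
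$$

*(iii) For each $1<f<\infty$ there is $c=c(a,\beta,f)>0$ such that*

$$
c\le D_\infty(\Psi),\qquad D_\infty(\Psi)+c\le D_f(\Psi)\le1-c. \tag{13}
$$

These states are therefore neither localized nor extended. Since $D_{f'}\le\frac{f'}{f'-1}D_\infty$, Eq. (13) also gives $D_{f'}\le D_f-c/2$ for large finite $f'$, so they are multifractal.

*Proof of (i).* For a function $g$ on $\mathbb Z_L$, let $\|g\|_A$ be the sum of the moduli of its Fourier coefficients. This norm is submultiplicative. Multiplication by $g$ in momentum space is a convolution in real space, and it increases any $\ell^{2f}$ norm with $f\ge\frac12$ by at most the factor $\|g\|_A$.

The Fourier coefficients of $\rho$ on the ring are $\hat\rho_L(n)=\sum_\nu\hat\rho(n+\nu L)$. They obey the bound in Eq. (6) for $0<|n|\le L/2$. The function

$$
h(k)=\sum_{n\in\mathbb Z_L\setminus\{0\}}\frac{\hat\rho_L(n)\,e(nk/L)}{1-e(-n\omega)}
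$$

solves $h(k)-h(k-p)=\rho(k/L)-\hat\rho_L(0)$.

The points $n\omega$ with $0\le n<q_{i+1}$ are at least $1/(2q_{i+1})$ apart. Hence $\sum_{0<n<q_{i+1}}\|n\omega\|^{-1}\le Cq_{i+1}\ln(2q_{i+1})$. Summing over the ranges $q_i\le n<q_{i+1}$ and using admissibility,

$$
\|h\|_A\le C\sum_i\frac{\kappa_{i+1}\ln(2q_{i+1})}{q_i^{\,s}}\le C. \tag{14}
$$

Iterating Eq. (3) and inserting Eq. (6) gives

$$
u(Np)=u(0)\,P_N^{\,s}\,e^{h(0)-h(Np)}\,V(N),\qquad V(N)=\exp\Big(Nz-\sum_{n=1}^N\eta_{np}\Big), \tag{15}
$$

where $z=\ln\lambda-\hat\rho_L(0)$. Closing the ring requires $V(L)=1$, so $z=2\pi\mathrm i j_0/L+O(1/L)$ for an integer $j_0$.

Thus $V(N)=e(j_0N/L)V_0(N)$, where $V_0$ and $1/V_0$ are bounded and have bounded variation in $N$. Their Fourier coefficients are $O(1/(1+|n|))$, so $\|V^{\pm1}\|_A\le C\ln L$. The relabeling $k=Np$ preserves this norm.

It follows that $u$ is a constant times $gP_N^s$, with $c\le|g|\le C$ and $\|g^{\pm1}\|_A\le C\ln L$. After normalization,

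$$
(C\ln L)^{-1}\le\|\psi\|_{2f}/\|\Psi\|_{2f}\le C\ln L,
$$

which is Eq. (11). ∎

### C. Multifractality

Part (ii) holds because $P_N>0$, so that $|\Psi_j|$ is largest at $j=0$.

For part (iii), let $F(N)=P_N^s$, extended with period $L$. Appendix C proves two estimates. First, Hölder's inequality for $Z$ holds with a power saving: for fixed $0\le t_0<t_1\le2$ and $0<\vartheta<1$,

$$
Z\big((1-\vartheta)t_0+\vartheta t_1\big)\le L^{-c}\,Z(t_0)^{1-\vartheta}Z(t_1)^{\vartheta}. \tag{16}
$$

Second, for at least $c\ln L$ indices $m\le K-3$,

$$
F(N+q_m)\le e^{Cs}F(N)\quad\text{for all }N. \tag{17}
$$

*Proof of (iii).* Equation (16) with $t_0=0$, $t_1=2s$ and $\vartheta=\frac12$ gives $D_\infty\ge c$.

Next let $r=2f/(2f-1)\in(1,2)$. The Hausdorff-Young inequality, followed by Eq. (16) with $t_0=s$, $t_1=2s$ and $\vartheta=r-1$, gives

$$
\sum_j|\Psi_j|^{2f}\le\frac{L^{1-f}Z(rs)^{2f-1}}{Z(2s)^f}\le L^{-c}\Big[\frac{Z(s)^2}{L\,Z(2s)}\Big]^{f-1}.
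$$

This is the lower bound on $D_f-D_\infty$.

For the upper bound, choose $n\ge c\ln L$ indices $m_i$ that satisfy Eq. (17) and are at least two apart. Put $X_i(j)=\cos(2\pi q_{m_i}\omega j)$. By Parseval's identity and Eq. (17),

$$
\sum_j|\Psi_j|^2X_i(j)=\frac{\sum_NF(N)F(N+q_{m_i})}{\sum_NF(N)^2}\ge e^{-Cs}=:c_0.
$$

The set $\mathcal A=\{j:\sum_iX_i(j)\ge c_0n/2\}$ therefore carries $|\Psi|^2$-weight at least $c_0/2$.

Since $q_{m+2}\ge2q_m$, no nonempty signed sum of distinct $q_{m_i}$ vanishes modulo $L$. Hence $\prod_i(1+c_0X_i/4)$ has mean one over the ring. On $\mathcal A$ this product is at least $e^{c_0^2n/16}$, because $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. So $|\mathcal A|\le L^{1-c}$. Hölder's inequality gives $\sum_j|\Psi_j|^{2f}\ge(c_0/2)^f|\mathcal A|^{1-f}$, which completes the proof. ∎

## IV. Fractal dimensions for the metallic mean family

Now let $\kappa_m\equiv\kappa$, $\Delta=\kappa^2+4$ and $\tau=1/\beta=(\kappa+\sqrt\Delta)/2$. The functions

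$$
\mathcal G_i(x)=\prod_{n=1}^{q_i}\big|2\sin\pi\big(n\beta+(-1)^ix/q_i\big)\big|
$$

converge to a limit $\mathcal G(x)$ [13]. The convergence is exponentially fast in $i$, uniformly on compact sets, and $\mathcal G$ is continuous, and continuously differentiable where it is positive (Ref. [14], Sec. 3.1).

Let $\Sigma$ be the set of sequences $b=(b_0,b_1,\dots)$ with entries in $\{0,\dots,\kappa\}$ such that $b_{i+1}=\kappa$ implies $b_i=0$. Let $T$ be the left shift, and define

$$
\phi(b)=\sum_{n=0}^{b_0-1}\ln\mathcal G\Big(\frac{n+\sum_{l\ge1}(-\beta)^lb_l}{\sqrt\Delta}\Big),\qquad (\mathcal L_tg)(b)=\sum_{Tb'=b}e^{t\phi(b')}g(b'). \tag{18}
$$

We write $e^{\mathcal P(t)}$ for the leading eigenvalue of the transfer operator $\mathcal L_t$ on Hölder functions.

**Theorem 3.** *For a metallic mean, the eigenstates of Theorem 2 have the following properties as $L\to\infty$.*

*(i) $D_f$ converges for every integer $f\ge2$ and for $f=\infty$. The limit $D_\infty$ is real analytic in $a$ and equals*

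$$
D_\infty=1+\frac{\mathcal P(2-2a)-2\mathcal P(1-a)}{\ln\tau}. \tag{19}
$$

*(ii) As $a\to1^-$, one has $D_\infty=\sigma_\kappa^2(1-a)^2+O((1-a)^4)$. For every real $f\ge2$, the upper and lower limits of $D_f$ both satisfy*

$$
D_f=\frac f{f-1}\,\sigma_\kappa^2\,(1-a)^2\Big[1+O\Big(\frac1{|\ln(1-a)|}\Big)\Big],\qquad \sigma_\kappa^2=\frac{\pi^2\kappa(\kappa^2+11)}{720\sqrt{\kappa^2+4}\,\ln\tau}. \tag{20}
$$

*(iii) For fixed $0<a\le0.99$ and $\kappa\to\infty$,*

$$
D_\infty=\frac12-\frac{\ln\big[4/(\sqrt3\,(1-a))\big]+o(1)}{2\ln\kappa}. \tag{21}
$$

The proof is in Appendix D. For the golden, silver and bronze means, Eq. (20) gives $\sigma_\kappa^2\approx0.153$, $0.165$ and $0.191$. For $a$ close to 1, the three frequencies of Ref. [7] thus have the same edge and the same delocalized fraction, but strictly different $D_2$.

## V. Conclusions

For every $0<a<1$, the model has a single DM edge once $\lambda>\lambda_c$, given by Eq. (9). Across it, $D_f$ with $f>1$ jumps from 1 to a value that is the same along the whole complex branch and for every $\lambda$. The edge is determined by the average of $\ln|E-\varepsilon|$, which does not involve $\beta$. The dimensions are determined by the fluctuations of the same function along the orbit of $\beta$, and they do depend on its arithmetic.

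We have not treated the marginal exponent $a=1$, the states at $E_c$ itself, or the moments $f<\frac12$ of the multifractal states. For the metallic means, convergence of $D_f$ at noninteger $f$ also remains open.

## Appendix A: Details on the frequency and the dispersion

*Almost every $\beta$ is admissible.* The growth conditions follow from the Borel-Bernstein and Lévy theorems. In the natural extension of the Gauss map, $\tilde W_m=\sum_{-\infty<i\le m}2^{-(m-i)/2}\kappa_i\ge W_m$ is almost surely finite, because $\ln\kappa_1$ is integrable. Choose $B\ge4$ such that $\tilde W_0\le B$ has positive probability.

The invariant density $[(1+xy)^2\ln2]^{-1}$ is positive, so the event $\{\tilde W_0\le B,\ \kappa_1=\dots=\kappa_R=1\}$ also has positive probability. On this event $\tilde W_0,\dots,\tilde W_R\le B$, since $B/\sqrt2+1\le B$. The ergodic theorem gives the required density.

*Finite-size dispersion.* Let $0<|k|\le L/2$ and $x=2\pi k/L$. Summing the omitted tail by parts gives

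$$
\varepsilon_L(k)-\varepsilon(k/L)=\sum_{n\ge L/2}\big[n^{-a}-(n+1)^{-a}\big]\frac{\sin(n+\frac12)x}{\sin(x/2)}.
$$

There is no boundary term for either parity of $L$, because $\sin(Lx/2)=0$. The coefficients decrease, so Abel's inequality yields

$$
|\varepsilon_L(k)-\varepsilon(k/L)|\le CL^s/k^2. \tag{A1}
$$

For each fixed $k$, including $k=0$, Riemann sums give

$$
-L^{-s}\varepsilon_L(k)\to2\int_0^{1/2}y^{-a}\cos(2\pi ky)\,dy>0. \tag{A2}
$$

Positivity for $k\ge1$ follows from $\int_0^{k\pi}y^{-a}\cos y\,dy=a\int_0^{k\pi}y^{-a-1}\sin y\,dy>0$.

*Proof of Eq. (6).* For $E$ in a compact subset of $\mathbb C\setminus U$, the quantity $\|\theta\|^s[E-\varepsilon(\theta)]$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$. Equation (A1) then gives $|\eta_k|\le C|k|^{s-2}$ for $|k|$ above a fixed $k_0$, and this is summable. The remaining $\eta_k$ are bounded by Eq. (A2).

By Eq. (5), $\rho$ is continuous, with $|\rho'|\le C\|\theta\|^{s-1}$ and $|\rho''|\le C\|\theta\|^{s-2}$. Integrate by parts once over the circle, and once more over $\|\theta\|>1/|n|$. This gives $|\hat\rho(n)|\le C|n|^{-1-s}$.

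## Appendix B: Details on the spectrum and the extended states

*Proof of Theorem 1(i).* The function $G$ is subharmonic, harmonic off $U$, and strictly increasing in $|\operatorname{Im}E|$. On the real axis it is continuous, with its minimum only at $E_+$. Upper semicontinuity and $G(E)\ge G(\operatorname{Re}E)$ make it continuous on $\mathbb C$. Since also $G(E)\ge\ln|\operatorname{Im}E|$, it tends to infinity with $|E|$.

Summing Eq. (6) over $k$ shows that $L^{-1}\ln|\chi_L|\to G$ locally uniformly off $U$. Limit points of eigenvalues off $U$ therefore lie on $\mathcal C$.

Suppose eigenvalues converge to $E\in U$. Since $|\chi_L|$ increases with $|\operatorname{Im}E|$, we get $\ln\lambda\le G(E+\mathrm iy)$ for every $y>0$. Hence $G(E)\ge\ln\lambda$, that is, $E\le E_c$.

The subharmonic functions $L^{-1}\ln|\chi_L-\lambda^L|$ are locally uniformly bounded above. They converge to $\tilde G=\max(G,\ln\lambda)$ off $U\cup\mathcal C$, which has zero area. By the compactness theorem for subharmonic functions (Ref. [17], Theorem 4.1.9), they converge in $L^1_{\rm loc}$. The eigenvalue distribution thus converges to $\nabla^2\tilde G/2\pi$.

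This measure has total mass one, since $\tilde G=G$ outside a compact set. It has no atoms, since $\tilde G$ is bounded below. Near $(-\infty,E_c)$ it coincides with the distribution of $\varepsilon(\theta)$, which gives that interval the mass $2\theta_c$. The remaining mass lies on $\mathcal C$ and is positive for $\lambda>\lambda_c$. For $\lambda\le\lambda_c$ the set $\mathcal C$ is empty, because $G>\ln\lambda_c$ off $U$. ∎

We use the Denjoy-Koksma inequality: for a periodic function $g$ of bounded variation and $i\le K$,

$$
\Big|\sum_{r=1}^{q_i}g(x+r\omega)-q_i\int_0^1g\Big|\le\operatorname{Var}g. \tag{B1}
$$

*Proof of Theorem 1(ii).* Let $E_L\to E<E_c$, and put $x_L=\operatorname{Re}E_L$ and $\gamma=G(E)-\ln\lambda>0$. Call $k$ resonant if $|x_L-\varepsilon(k/L)|<1/L$. There are at most $C$ resonant momenta, because $\varepsilon'\neq0$ where $\varepsilon=E$.

Let $g(\theta)$ be $\ln|x_L-\varepsilon(\theta)|$ clipped to the interval $[-\ln L,M]$. For a large fixed $M$ and all large $L$, we have $\int g\ge\ln\lambda+3\gamma/4$ and $\operatorname{Var}g\le C\ln L$. Uniformly over nonresonant $k$,

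$$
\ln|E_L-\varepsilon_L(k)|\ge g(k/L)-o(1).
$$

Indeed, when $\|k/L\|$ is below a small constant, the left side exceeds $M$ by Eqs. (5), (A1) and (A2). Elsewhere the error in Eq. (A1) is $o(1/L)$.

Any $n<L$ consecutive steps split into at most $A=\kappa_1+\dots+\kappa_K=L^{o(1)}$ blocks of lengths $q_i$. If $k+p,\dots,k+np$ are nonresonant, Eqs. (3) and (B1) give

$$
|u(k+np)|\le|u(k)|\exp(-\gamma n/2+CA\ln L).
$$

Thus $|u(k)|\le1/L$ except at $O(A\ln L)$ momenta. Consequently $\max_j|\psi_j|\le L^{-1/2}\sum_k|u(k)|\le L^{-1/2+o(1)}$. ∎

## Appendix C: Details on the sine product

Lemma 1 below is a local form of known estimates: the cotangent bound of Ref. [11], the digit factorization of Refs. [12,14], and the reflection and transfer principles of Ref. [14]. We include a proof because we need constants that do not involve the largest partial quotient.

Put $S(N)=\ln P_N$ and $\delta_m=(-1)^m(q_m\omega-p_m)$. For $m<K$ we have the standard relations

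$$
\delta_{m-1}=\kappa_{m+1}\delta_m+\delta_{m+1},\qquad \frac1{2q_{m+1}}\le\delta_m\le\frac1{q_{m+1}},\qquad \|r\omega\|\ge\delta_m\ \ (0<r<q_{m+1}).
$$

Each $0\le N<L$ has a unique Ostrowski expansion $N=\sum_{i<K}b_iq_i$. Here $0\le b_i\le\kappa_{i+1}$, $b_0<\kappa_1$, and $b_i=\kappa_{i+1}$ forces $b_{i-1}=0$.

Call $m$ *regular* if $4\le m\le K-3$ and $W_{m+2}\le B$. For such $m$, we have $q_{m+2}\le Cq_m$ and $\sum_{i\le m}\kappa_iq_i\le Cq_m$.

**Lemma 1.** *For regular $m$ the following hold, with constants depending only on $B$.*

*(a) If $N'=\sum_{i<m}b_iq_i$ and $N''=N-N'$, then $S(N)=S(N')+S(N'')+O(1)$.*

*(b) For $0\le n<q_m$, one has $S(n)+S(q_m-1-n)=\ln q_m+O(1)$.*

*(c) With $S$ extended periodically, $S(N+q_m)\le S(N)+C$ for all $N$. Also $|S(bq_m)|\le C$ for $0\le b\le\kappa_{m+1}$.*

*Proof.* Suppose $n<q_m$ and $\|x+r\omega\|\ge c_1\|r\omega\|$ for $1\le r\le n$. We claim that

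$$
\Big|\sum_{r=1}^n\cot\pi(x+r\omega)\Big|\le Cq_m/c_1. \tag{C1}
$$

Split $[1,n]$ into blocks according to the digits of $n$, shortest first. There are at most $\kappa_{i+1}$ blocks of length $q_i$. They lie in $[1,q_{i+1})$, where $\|x+r\omega\|\ge c_1/(2q_{i+1})$. Set the cotangent to zero within this distance of the integers. The resulting odd function has mean zero, so Eq. (B1) bounds each block by $Cq_{i+1}/c_1$. Summing over the blocks proves Eq. (C1).

(a) Modulo 1, $N''\omega$ equals $y=\sum_{i\ge m}(-1)^ib_i\delta_i$, and $|y|\le\delta_{m-1}$. If $b_m<\kappa_{m+1}$, then $|y|\le\delta_{m-1}-\delta_{m+1}$, while $\|r\omega\|\ge\delta_{m-1}$ for $1\le r\le N'$. If $b_m=\kappa_{m+1}$, then $N'<q_{m-1}$ and $\|r\omega\|\ge\delta_{m-2}\ge\delta_{m-1}+\delta_m$.

In both cases $\|x+r\omega\|\ge\delta_{m+1}\ge c|x|$ for $x$ between $0$ and $y$. By the triangle inequality, Eq. (C1) applies. Therefore

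$$
S(N)-S(N'')-S(N')=\pi\int_0^y\sum_{r=1}^{N'}\cot\pi(x+r\omega)\,dx=O(q_m\delta_{m-1})=O(1).
$$

(b) At the frequency $p_m/q_m$ the identity is exact, because $\prod_{r=1}^{q-1}2\sin(\pi r/q)=q$. Every $\omega'$ between $p_m/q_m$ and $\omega$ has the same first $m$ partial quotients, so Eq. (C1) holds for it with $x=0$. Summation by parts gives $|\partial_{\omega'}S(n)|=\pi|\sum_{r\le n} r\cot\pi r\omega'|\le Cq_m^2$. Finally, $|\omega-p_m/q_m|\le q_m^{-2}$.

(c) Among the points $(N+r)\omega$ with $1\le r\le q_m$, let $x$ be the one nearest to zero modulo 1. Then $|x|\le1/q_m$. For some $n$, the other points are $x+r\omega$ with $1\le r\le n$ and $x-r\omega$ with $1\le r\le q_m-1-n$.

For $x'$ between $0$ and $x$ we have $\|x'\pm r\omega\|\ge|x'|$, so Eq. (C1) applies with $c_1=\frac12$. Integrating in $x'$ and using (b),

$$
S(N+q_m)-S(N)=\ell(x)+\ln q_m+O(1).
$$

This is bounded above, also when $x=0$. It is bounded below if $0\le N$ and $N+q_m<q_{m+1}$, since then $|x|\ge\delta_m\ge c/q_m$. ∎

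Part (c) and admissibility give Eq. (17).

*Proof of Eq. (16).* We use a Hellinger argument of the kind introduced by Kakutani. Regard $\mu_t(N)=e^{tS(N)}/Z(t)$ as a probability law on digit strings. We must show that

$$
\sum_N\mu_{t_0}(N)^{1-\vartheta}\mu_{t_1}(N)^\vartheta\le L^{-c}. \tag{C2}
$$

Consider a window of digits $m,\dots,m+2R$, with $m,\dots,m+2R+1$ all regular. Write $N=N_-+v+N_+$ for the parts below, inside and above the window. By Lemma 1,

$$
S(N)=S(N_-)+S(v)+S(N_+)+O(1),\qquad |S(v)|\le CR,
$$

where the $O(1)$ term is independent of $R$. We compare the patterns $v=0$ and

$$
v=w:=q_{m+2R}-q_m=\sum_{i=1}^R\kappa_{m+2i}\,q_{m+2i-1}.
$$

Both begin and end with a zero digit, so both are compatible with every $N_-$ and every $N_+$. There are at most $C^R$ patterns. Conditionally on any $N_-$, each of the two therefore has probability at least $c_R>0$, and

$$
\ln\frac{\mu_t(w\,|\,N_-)}{\mu_t(0\,|\,N_-)}=tS(w)+O(1).
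$$

Applying Lemma 1(a,b) to $q_{m+2R}-1=(q_m-1)+w$ gives $S(w)\ge R\ln2-C$. Fix $R$ so large that the last displayed quantity differs by at least 1 between $t_0$ and $t_1$.

For one of the two patterns, the conditional probabilities under $t_0$ and $t_1$ then differ by a factor of at least $e^{1/2}$. By the strict weighted arithmetic-geometric mean inequality,

$$
\sum_v\mu_{t_0}(v|N_-)^{1-\vartheta}\mu_{t_1}(v|N_-)^\vartheta\le1-c,
$$

uniformly in $N_-$. For any other group of digits the corresponding sum is at most one. Admissibility provides at least $c\ln L$ disjoint windows. Summing over the digits from the highest to the lowest gives Eq. (C2). ∎

## Appendix D: Details on the metallic means

In this appendix the constants are independent of $s$, and $\asymp$ means equality up to such constants.

*1. The transfer operator.* Let $S_\beta$ be $S$ with $\omega$ replaced by $\beta$. Then $S(N)=S_\beta(N)+O(1)$ for $N<L$ (Ref. [14], Proposition 3). Since $q_i\beta\equiv(-1)^i\beta^{i+1}$ modulo 1, splitting the product into blocks, longest first, gives

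$$
S_\beta(N)=\sum_i\sum_{n=0}^{b_i-1}\ln\mathcal G_i\Big(q_i\beta^{i+1}\Big[n+\sum_{l\ge1}(-\beta)^lb_{i+l}\Big]\Big).
$$

By Lemma 1(a,c) with $K\to\infty$, each term with $i\ge4$ is bounded, and so is the sum of the terms with $i<4$. Also $q_i\beta^{i+1}=\Delta^{-1/2}+O(\beta^{2i})$. Any finite digit string can be placed at an arbitrarily high level $i$. Hence $\mathcal G\ge c$ on the compact set of arguments in Eq. (18), and $\phi$ is Hölder continuous. The exponential convergence of $\mathcal G_i$ now gives

$$
S(N)=\sum_{i<K}\phi(T^ib)+O(1), \tag{D1}
$$

where the digits of $N$ are padded with zeros.

The shift on $\Sigma$ is mixing and of finite type. By the Ruelle-Perron-Frobenius theorem [18], $\mathcal P$ is real analytic and $Z(t)\asymp e^{K\mathcal P(t)}$ for $|t|\le2$. (For $t>0$, the existence of this growth rate is Theorem 1 of Ref. [14].) Equation (19) follows from Eq. (12).

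For fixed $t\ge0.01$ and $\kappa\to\infty$, Theorems 2 and 3 of Ref. [15] give

$$
\mathcal P(t)=tM_\kappa+\tfrac12\ln\frac{2\kappa}{\sqrt3\,t}+o(1),
$$

with $M_\kappa$ independent of $t$. Substitution in Eq. (19) proves Eq. (21).

*2. Integer moments.* For integer $f\ge2$, we have $\sum_j|\Psi_j|^{2f}=L^{1-f}J_K/Z(2s)^f$, where

$$
J_K=\sum_{N_1+\dots+N_f\equiv N_{f+1}+\dots+N_{2f}\ (\mathrm{mod}\ L)}\ \prod_{n=1}^{2f}F(N_n).
$$

To an Ostrowski string $b$ of length $K$, attach the weight $\exp[s\sum_i\phi(T^ib)]$ and the number $\xi=\sum_ib_i\tau^i\in\mathbb Z[\tau]$. The conjugate $\xi'=\sum_ib_i(-\beta)^i$ is bounded, and $N=(\tau\xi+\beta\xi')/\sqrt\Delta$.

Let $I_K(y)$ be the total product weight of the $2f$-tuples with $\xi_1+\dots+\xi_f-\xi_{f+1}-\dots-\xi_{2f}=y$. By the Cauchy-Schwarz inequality, $I_K(y)\le I_K(0)=:I_K$. We also use that only finitely many elements of $\mathbb Z[\tau]$ are bounded together with their conjugates.

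The congruence in $J_K$ holds when $y=0$. Conversely, it forces $y-\nu\tau^K$ and its conjugate to be bounded for some integer $|\nu|<f$. With Eq. (D1), this gives $J_K\asymp I_K$.

Weights multiply under concatenation up to bounded factors, since $\phi$ is Hölder. Concatenating solutions gives $I_{m+n}\ge cI_mI_n$.

For the reverse bound, cut a solution after $m$ digits. The constraint becomes $y_1+\tau^my_2=0$ with $|y_1|\le C\tau^m$, which leaves boundedly many $y_2$. Prefixing a zero to each upper piece makes it an Ostrowski string, so $I_{m+n}\le CI_mI_{n+1}$. Removing the top digits shows that $I_{n+1}\le CI_n$.

Thus $I_{m+n}\asymp I_mI_n$, and Fekete's lemma gives

$$
J_K\asymp e^{K\mathcal Q_f(s)} \tag{D2}
$$

for some $\mathcal Q_f(s)$. This completes the proof of Theorem 3(i).

*3. Small $s$.* Let $N$ be uniform on $[0,L)$, and put $Y=S(N)-\frac12\ln L$ and $\Lambda(t)=\mathcal P(t)-(1+t/2)\ln\tau$. Then $\langle e^{tY}\rangle\asymp e^{K\Lambda(t)}$ and $\Lambda(0)=0$. The function $\Lambda$ is even, because $P_NP_{L-1-N}=L$.

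Borda [16] proved that, for a metallic mean, $[S_\beta(N)-\frac12\ln N]/\sqrt{\ln N}$ is asymptotically a centered Gaussian with variance

$$
\sigma_\kappa^2=\lim_{X\to\infty}\frac{\mathcal V(X)}{8\ln X},\qquad \mathcal V(X)=\sum_{0<n<X}\frac1{n^2\sin^2\pi n\beta}. \tag{D3}
$$

We have replaced his $\pi^2\|n\beta\|^2$ by $\sin^2\pi n\beta$, which changes the sum by $O(1)$.

For each $x$, the moments $\langle e^{xY/\sqrt K}\rangle$ stay bounded as $K\to\infty$, so they converge to their Gaussian values. Hence $|\Lambda''(0)-\sigma_\kappa^2\ln\tau|\,x^2\le C$ for all $x$. It follows that $\Lambda(t)=\frac12\sigma_\kappa^2t^2\ln\tau+O(t^4)$ and $D_\infty=\sigma_\kappa^2s^2+O(s^4)$.

Next we show that

$$
|\Psi_j|\le Cs\,\Psi_0\qquad(j\ne0). \tag{D4}
$$

Let $y_m\in(-\frac12,\frac12]$ be the residue of $q_m\omega j$, with $y_{-1}=y_K=0$. If all $|y_m|<1/(\kappa+2)$, then $y_{m+1}=\kappa y_m+y_{m-1}$ holds exactly. This would give $y_K=Ly_0\ne0$. So $|y_m|\ge1/(\kappa+2)$ for some $m<K$.

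For a metallic mean, Eq. (17) holds for every $m<K$. It is trivial for $m<4$, and it extends to $m>K-3$ by the recurrence for $q_m$. Since $F$ and its shift have the same sum,

$$
|1-e(y_m)|\,\frac{|\Psi_j|}{\Psi_0}\le\frac{\sum_N|F(N+q_m)-F(N)|}{\sum_NF(N)}\le2(e^{Cs}-1).
$$

This proves Eq. (D4).

Put $R_K=\sum_j|\Psi_j/\Psi_0|^4\ge1$. By Eq. (D2) and step 1, $R_K\asymp e^{K\zeta(s)}$ for some $\zeta(s)\ge0$. Equations (D4) and (12) give

$$
R_K\le1+Cs^2\Psi_0^{-2}\le1+Cs^2e^{C_1s^2K}.
$$

At $K=\lfloor|\ln s|/(C_1s^2)\rfloor$ the right side is bounded, so $\zeta(s)\le Cs^2/|\ln s|$. For real $f\ge2$ and every $K$, we have $1\le\sum_j|\Psi_j/\Psi_0|^{2f}\le R_K$. Letting $K\to\infty$ gives

$$
(f-1)D_f=fD_\infty+O(s^2/|\ln s|)
$$

for both the upper and the lower limit of $D_f$.

*4. The constant.* Sums of the type (D3) were studied by Beck [19]. Here a short evaluation follows from Lerch's reciprocity formula. Integrating $z^{-3}\cot\pi z\cot\pi\theta z$ over a square of half-side $X$ gives

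$$
\sum_{0<n<X}\frac{\cot\pi n\theta}{n^3}+\theta^2\sum_{0<n<\theta X}\frac{\cot(\pi n/\theta)}{n^3}=\frac{\pi^3(1-5\theta^2+\theta^4)}{90\,\theta}+\mathcal R(\theta),
$$

where $\mathcal R$ is the contour term. Take $X=X_i=q_i+\beta/2$, so that $\tau X_i=q_{i+1}+\frac12+o(1)$. At $\theta=\tau$ the contour stays away from the poles, and both $\mathcal R$ and $\mathcal R'$ tend to zero.

Since $\tau\equiv1/\tau$ modulo 1, the identity yields $\sum_{n\ge1}n^{-3}\cot\pi n\tau=\pi^3(\kappa^2-3)/(90\sqrt\Delta)$. Its derivative at $\theta=\tau$ then yields

$$
\mathcal V(X_{i+1})-\mathcal V(X_i)\to\frac{\pi^2}{90}\Big[3\tau^2-5-\tau^{-2}-\frac{2\tau(\kappa^2-3)}{\sqrt\Delta}\Big]=\frac{\pi^2\kappa(\kappa^2+11)}{90\sqrt\Delta}.
$$

Dividing by $8\ln\tau$ gives the constant in Eq. (20). For $\kappa=1$ it equals $\pi^2/(60\sqrt5\ln\tau)$, in agreement with Ref. [16]. ∎
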